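\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\diag}{diag}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\adm}{\mathrm{adm}}

\title[A natural retraction onto ordinary parts]{A natural retraction onto ordinary parts over a local field of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

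\begin{document}

\begin{abstract}
Consider a connected reductive group $G$ over a local field of characteristic $p$, a parabolic subgroup $P$, and an artinian coefficient ring in which $p$ is nilpotent.
Hauseux proved that the ordinary part functor $\mathrm{Ord}_P$ is exact on admissible representations of $G$.
We give a short elementary proof: an explicit formula exhibits $\mathrm{Ord}_P$ as a direct summand of the forgetful functor.
\end{abstract}

\maketitle

\section{Results}

Throughout, $F$ is a non-archimedean local field whose residue field has characteristic $p$, and $\Pb=\Mb\Nb$ and $\bar\Pb=\Mb\bar\Nb$ are opposite parabolic subgroups of a connected reductive $F$-group $\Gb$.
Groups of $F$-points are denoted by $G$, $P$, $M$, etc., and $Z_M$ is the group of $F$-points of the centre of $\Mb$.
For a commutative noetherian ring $R$, the category $\Mod_G^\adm(R)$ consists of the admissible $R$-representations of $G$, that is, the smooth ones in which the invariants of each open subgroup form a finitely generated $R$-module.

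The ordinary part functor (\cite{Em1,Vig}) is defined as follows.
Choose a compact open subgroup $N_0 \subseteq N$.
For a smooth $R$-representation $\pi$ of $G$, the monoid $M^+ \coloneqq \{m \in M : mN_0m^{-1} \subseteq N_0\}$ acts on $\pi^{N_0}$ by the Hecke operators
\begin{equation*}
h_m v \coloneqq \sum_{n \in N_0/mN_0m^{-1}} nmv.
\end{equation*}
The group $M$ acts by right translation on the functions $f : M \to \pi^{N_0}$ satisfying $f(mm')=h_mf(m')$ for $m \in M^+$ and $m' \in M$.
Those $f$ for which $R[Z_M]f$ is finitely generated over $R$ form $\Ord_P(\pi)$.
The map $\Ord_P(\pi) \to \pi$, $f \mapsto f(1)$, is called the \emph{canonical lifting}.

\begin{theo}[{Hauseux, \cite[Theorem 1]{Hau}}] \label{theo:exact}
Let $R$ be an artinian ring in which $p$ is nilpotent, and suppose $\car(F)=p$.
Then $\Ord_P$ takes short exact sequences in $\Mod_G^\adm(R)$ to short exact sequences.
\end{theo}

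We obtain this from a stronger statement, which can be proved directly.

\begin{theo} \label{theo:retract}
Under the same hypotheses, the canonical lifting has an $R$-linear left inverse $e_\pi : \pi \to \Ord_P(\pi)$ which is natural in $\pi \in \Mod_G^\adm(R)$.
\end{theo}

Exactness fails in general when $\car(F)=0$ (see \cite{Em2}).
If instead $p$ is invertible in the artinian ring $R$, one gets a natural left inverse by averaging over $N_0$ and then using the Fitting decomposition of a Hecke operator $h=h_z$.
Our substitute for averaging is the following.
The space $\Cc$ of locally constant functions $N_0 \to \Ord_P(\pi)$ embeds in $\pi$, and $h$ extends to an operator $S$ on $\pi$ whose iterates push every vector into $\Cc$.
One can then evaluate at the identity:
\begin{equation*}
e_\pi(v) = h^{-r}\bigl((S^rv)(1)\bigr) \qquad (r \gg 0).
\end{equation*}

\begin{rema}
The proof in \cite{Hau} shows that $z$ acts locally nilpotently on $\mathrm{H}^k(N_0,\pi)$ for all $k \geq 1$.
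It relies on cochain formulas for corestriction, a Hecke-equivariant Hochschild--Serre spectral sequence, a d\'evissage to the case $pR=0$, and the long exact sequences attached to the kernel and cokernel of an adjunction map.
None of these is used here, and we neither need nor reprove the cohomological statement.

Two ingredients are shared with that proof.
For $pR=0$, Lemma \ref{lemm:nil} is an auxiliary fact established inside the proof of \cite[Lemma 3]{Hau}, and we choose coset representatives in the same way.
The idea goes back to Hu, who proved the local nilpotence of $S$ on supersingular representations of $\GL_2(F)$ (\cite[Th\'eor\`eme 5.1]{Hu12}) and used it to split extensions (\cite[Appendix]{Hu17}).
The embedding of $\Cc$ is a restriction of Emerton's adjunction map (\cite[\S~4.2]{Em1}).
Both ingredients are proved in full below.
The new point is that Lemma \ref{lemm:nil}, applied to $\pi/\Cc$, produces $e_\pi$, and hence suffices by itself for exactness.
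\end{rema}

\section{Proofs}

\subsection{Hecke action}

This subsection fixes coordinates and recalls the usual description of $\Ord_P$ over an artinian ring.
It is valid whatever the characteristic of $F$.

We need one standard fact on reductive groups (\cite[Propositions 2.1.8 and 2.2.9]{CGP}, \cite[\S~20]{Bor}).
There is an $F$-cocharacter $\lambda$ of $\Gb$ with centraliser $\Mb$ such that $\Nb$ (resp.\ $\bar\Nb$) is the subgroup contracted to $1$ under conjugation by $\lambda(t)$ as $t \to 0$ (resp.\ $t \to \infty$), and $NM\bar N$ is open in $G$.

Choose a closed embedding $\Gb \subseteq \GL_d$ in which $\lambda(t)=\diag(t^{a_1},\dots,t^{a_d})$ with $a_1 \geq \dots \geq a_d$.
The elements of $N$, $M$, and $\bar N$ are then block upper unitriangular, block diagonal, and block lower unitriangular respectively.
Let $\Oc$ be the ring of integers of $F$, let $\varpi$ be a uniformiser, and put
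\begin{equation*}
z \coloneqq \lambda(\varpi) \in Z_M, \qquad \varphi(g) \coloneqq zgz^{-1}.
\end{equation*}
The iterates of $\varphi$ (resp.\ $\varphi^{-1}$) shrink any compact subset of $N$ (resp.\ $\bar N$) to $1$.
After replacing $\lambda$ by a positive multiple and conjugating the embedding by a power of $z$, we may therefore assume $\varphi(N_0) \subseteq N_0 \subseteq \GL_d(\Oc)$.
We write $h \coloneqq h_z$.
An operator is \emph{locally nilpotent} if each vector is killed by one of its powers.

The next lemma is due to Emerton (cf.\ \cite[\S~3.3]{Em1} and \cite[Lemma 3.2.1]{Em2}).
We include the argument because these references assume $\car(F)=0$.

\begin{lemm} \label{lemm:ord}
Let $R$ be artinian and $\pi \in \Mod_G^\adm(R)$.
Let $\sigma$ be the sum of the finitely generated $R$-submodules $W \subseteq \pi^{N_0}$ such that $hW=W$.
Then $h$ is bijective on $\sigma$ and locally nilpotent on $\pi^{N_0}/\sigma$, and the canonical lifting maps $\Ord_P(\pi)$ isomorphically onto $\sigma$.
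\end{lemm}

\begin{proof}
Let $K \coloneqq G \cap (1+\varpi^k\mathrm{M}_d(\Oc))$, with $k \geq 1$ so large that $K \subseteq NM\bar N$ and $K \cap N \subseteq N_0$.
By Gaussian elimination, the three factors of an element of $K$ lie in $K$.
As $N_0$ normalises $K$, it follows that $J \coloneqq N_0K=N_0(K \cap \bar P)$ is a compact open subgroup with $J \cap N=N_0$.
Suppose that $t \in Z_M \cap M^+$ satisfies $t^{-1}(K \cap \bar P)t \subseteq K$.
Then $J' \coloneqq J \cap tJt^{-1}$ contains $K \cap \bar P$ and meets $N_0$ in $tN_0t^{-1}$.
So for $v \in \pi^J$ we have $h_tv=\sum_{g \in J/J'}gtv \in \pi^J$.
This applies to $t=z$, and to $t=z^rc$ for any $c \in Z_M$ and $r \gg 0$.

The modules $\pi^J$ are thus $h$-stable.
They have finite length, and they exhaust $\pi^{N_0}$ as $k$ grows.
Fitting's lemma now gives the assertions about $h$, and shows that $h$ is bijective on each $\sigma \cap \pi^J$.

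The $h_m$ commute with $h$, so they preserve $\sigma$.
Their action on $\sigma$ extends to $M$ by $m * s \coloneqq h^{-r}h_{z^rm}s$, where $r \geq 0$ is such that $z^rm \in M^+$.
By the first paragraph, each $\sigma \cap \pi^J$ is $Z_M$-stable for this action.
Hence for $s \in \sigma$ the function $m \mapsto m*s$ belongs to $\Ord_P(\pi)$, and its value at $1$ is $s$.
Conversely, let $f \in \Ord_P(\pi)$ and $m \in M$.
The module $W=\{f'(m) : f' \in R[Z_M]f\}$ is finitely generated, and $hW=W$ because $hf'(m)=(zf')(m)$.
So $f$ takes values in $\sigma$, and the equality $h^rf(m)=h_{z^rm}f(1)$ gives $f(m)=m*f(1)$.
\end{proof}

\subsection{Local nilpotence}

From now on, $\car(F)=p$ and $p$ is nilpotent in $R$.
In a smooth $R$-representation of the pro-$p$ group $N_0$, each orbit generates a finite abelian $p$-group.
We will use the fact that a $p$-group acting on a non-zero finite abelian $p$-group has non-zero invariants and non-zero coinvariants.

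By an \emph{$(N_0,z)$-module} we mean a smooth $R$-representation $V$ of $N_0$ together with an $R$-linear endomorphism $z$ such that $zn=\varphi(n)z$ for all $n \in N_0$.
A set $X$ of representatives of $N_0/\varphi(N_0)$ defines an operator
\begin{equation*}
S \coloneqq \sum_{x \in X} xz
\end{equation*}
on $V$, whose restriction to $V^{N_0}$ is the Hecke operator $h$.

\begin{lemm} \label{lemm:nil}
One can choose $X$, containing $1$, so that the following holds for every $(N_0,z)$-module $V$: if $S$ is locally nilpotent on $V^{N_0}$, then it is locally nilpotent on $V$.
\end{lemm}

\begin{proof}
Let $U_i$ be the group of matrices in $N_0$ whose first $i$ superdiagonals vanish, so that $N_0=U_0 \supseteq \dots \supseteq U_d=1$.
These subgroups are normal in $N_0$, the quotient $U_i/U_{i+1}$ is central in $N_0/U_{i+1}$, and $U_i \cap \varphi(N_0)=\varphi(U_i)$ because $z$ is diagonal.
The next superdiagonal embeds $U_i/U_{i+1}$ in a power of $F$, so $U_i/U_{i+1}$ is an $\F_p$-vector space.
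(This is the only use of the hypothesis $\car(F)=p$.)

Choose a complement to the image of $\varphi(U_i)$ in this vector space, and a subset $X_i \subseteq U_i$ containing $1$ which maps bijectively onto the complement.
Then $X_i$ represents $U_i/U_{i+1}\varphi(U_i)$, while $U_{i+1}\varphi(U_i)/\varphi(U_i)=U_{i+1}/\varphi(U_{i+1})$.
By descending induction on $i$, the products $x_i \cdots x_{d-1}$ with $x_l \in X_l$ represent each class in $U_i/\varphi(U_i)$ exactly once.
We take $X \coloneqq X_0 \cdots X_{d-1}$.
The sets $X_i$ are finite since $N_0/\varphi(N_0)$ is, and
\begin{equation*}
S=\xi_0 \cdots \xi_{d-1}z, \qquad \text{where } \xi_i \coloneqq \sum_{x \in X_i}x.
\end{equation*}

It suffices to show that if $S$ is locally nilpotent on $V^{U_i}$, then it is so on the $N_0$-stable submodule $V' \coloneqq V^{U_{i+1}}$.
On $V'$, the operator $T \coloneqq \xi_{i+1} \cdots \xi_{d-1}z$ equals $\sum_n nz$, where $n$ runs through \emph{any} set of representatives of $U_{i+1}/\varphi(U_{i+1})$.
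Such sets are permuted by left translation by $U_{i+1}$, and by conjugation by $\varphi(N_0)$.
Hence $T$ preserves $V'$, and $\varphi(u)T=Tu$ on $V'$ for all $u \in N_0$.
In particular $S=\xi_0 \cdots \xi_iT$ preserves $V'$.

Given $u \in U_i$, write $u \equiv x\varphi(u')$ modulo $U_{i+1}$, with $x \in X_i$ and $u' \in U_i$.
On $V'$, the action of $U_i$ commutes with that of $N_0$, and $x\xi_i=\xi_i$ because $X_i$ is a group modulo $U_{i+1}$.
Therefore
\begin{equation} \label{swap}
uS=\xi_0 \cdots \xi_{i-1}(x\xi_i)\varphi(u')T=Su' \qquad \text{on } V'.
\end{equation}

We show that each $v \in V'$ is killed by a power of $S$, by induction on the order of the finite group $L \coloneqq \Z[U_i]v$.
If $v \neq 0$, the $U_i$-stable subgroup $L' \coloneqq \sum_{u \in U_i}(u-1)L$ is strictly smaller than $L$.
By induction each of its finitely many elements is killed by a power of $S$, so $S^rL'=0$ for some $r$.
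For $u \in U_i$, applying \eqref{swap} $r$ times gives $u'' \in U_i$ with
\begin{equation*}
(u-1)S^rv=S^r(u''-1)v=0.
\end{equation*}
Thus $S^rv$ lies in $V^{U_i}$, where a further power of $S$ kills it.
\end{proof}

\subsection{Proof of the main result}

We fix $X$ as in Lemma \ref{lemm:nil}, once and for all.

\begin{proof}[Proof of Theorem \ref{theo:retract}]
Let $\pi \in \Mod_G^\adm(R)$, and identify $\Ord_P(\pi)$ with $\sigma \subseteq \pi^{N_0}$ by Lemma \ref{lemm:ord}.
Let $\Cc$ be the module of locally constant functions $\psi : N_0 \to \sigma$, on which $N_0$ acts by $(n\psi)(u)=\psi(n^{-1}u)$.
For $s \in \sigma$ and $\Omega \subseteq N_0$ compact open, let $s_\Omega \in \Cc$ be the function equal to $s$ on $\Omega$ and to $0$ elsewhere.

We first embed $\Cc$ in $\pi$ by
\begin{equation} \label{embed}
s_{n\varphi^r(N_0)} \longmapsto nz^rh^{-r}s \qquad (s \in \sigma,\ n \in N_0,\ r \geq 0).
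\end{equation}
The right-hand side depends only on the coset of $n$, because $z^rh^{-r}s$ is fixed by $\varphi^r(N_0)$.
It is compatible with the subdivision of cosets, because
\begin{equation*}
\sum_{x \in X}n\varphi^r(x)z^{r+1}h^{-r-1}s=nz^rSh^{-r-1}s=nz^rh^{-r}s.
\end{equation*}
As the $\varphi^r(N_0)$ form a basis of neighbourhoods of $1$, the rule \eqref{embed} defines an $R[N_0]$-linear map $\Cc \to \pi$.
It sends the constant function with value $s$ to $s$.
Its kernel thus has no non-zero $N_0$-invariants, and so is zero.

We now regard $\Cc$ as a submodule of $\pi$, in which $\sigma$ consists of the constant functions.
By \eqref{embed} we have $z \cdot s_\Omega=(hs)_{\varphi(\Omega)}$.
So $\Cc$ is stable under $z$, and $\pi/\Cc$ is an $(N_0,z)$-module.
Since $X \cap \varphi(N_0)=\{1\}$, the same formula gives
\begin{equation} \label{eval}
(S\psi)(1)=(z\psi)(1)=h(\psi(1)) \qquad (\psi \in \Cc).
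\end{equation}

Next, the map $\pi^{N_0} \to (\pi/\Cc)^{N_0}$ is surjective.
Indeed, let $v \in \pi$ be such that $c_n \coloneqq nv-v$ lies in $\Cc$ for all $n \in N_0$, and put $\psi(u) \coloneqq c_{u^{-1}}(1)$.
This function is locally constant because $v$ is smooth.
Evaluating the identity $c_{u^{-1}n}=u^{-1}c_n+c_{u^{-1}}$ at $1$ gives $\psi(n^{-1}u)=c_n(u)+\psi(u)$.
In other words $n\psi-\psi=c_n$, so that $v-\psi \in \pi^{N_0}$.

It follows that $(\pi/\Cc)^{N_0}$ is a quotient of $\pi^{N_0}/\sigma$, on which $S=h$ is locally nilpotent.
By Lemma \ref{lemm:nil}, $S$ is locally nilpotent on $\pi/\Cc$.
So for every $v \in \pi$ there is an $r \geq 0$ with $S^rv \in \Cc$, and we set
\begin{equation*}
e_\pi(v) \coloneqq h^{-r}\bigl((S^rv)(1)\bigr) \in \sigma.
\end{equation*}
By \eqref{eval} this is independent of $r$, hence $R$-linear in $v$.
Taking $r=0$ shows that $e_\pi$ is the identity on $\sigma$.

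Finally, let $\alpha : \pi \to \pi'$ be a morphism in $\Mod_G^\adm(R)$, and let $\sigma' \subseteq \Cc' \subseteq \pi'$ be the submodules attached to $\pi'$.
The map $\alpha$ commutes with $S$ and $h$, so it sends $\sigma$ into $\sigma'$.
By \eqref{embed}, it sends $\psi \in \Cc$ to $\alpha \circ \psi \in \Cc'$.
Therefore $e_{\pi'} \circ \alpha=\alpha \circ e_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
Let $\pi_\bullet$ be a short exact sequence in $\Mod_G^\adm(R)$.
By Theorem \ref{theo:retract}, $\Ord_P(\pi_\bullet)$ is a direct summand of $\pi_\bullet$ as a complex of $R$-modules.
It is therefore exact.
\end{proof}

\end{document}
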